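\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\uo}{\underline{\omega}_N}

\title{\bf The Price of Heterogeneous Means\\ under Network Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper determines how short a valid confidence interval for an average can be when the observations are dependent along a known graph and their means are unrestricted. Conservative variance estimators for this problem have so far been compared only with other quadratic estimators. We compare them with all confidence sets. On every graph of maximum degree $o(N^{1/4})$, the best trade-off between expected length at a Gaussian benchmark and sensitivity to heterogeneity is the value of a semidefinite program, and a jackknife over weighted, overlapping groups attains it. No convergence rate is assumed, and heterogeneity can change the rate. On $d$-regular Ramanujan networks of large girth with dependence of range $k$, the unavoidable variance inflation is $\{(d-1)^{k/4}+(d-1)^{-k/4}\}^2/4$. It is two on well-connected dyadic designs, where the delete-one-unit jackknife is efficient. Eigenvalue truncation can be inefficient by an unbounded factor. All proofs and three worked examples are in the supplement.
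\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we find the shortest valid confidence intervals for the average of $N$ observations that are dependent along a known graph and have unknown, unrestricted means. Adjacent observations may be arbitrarily dependent, and sets of observations with no edge between them are independent. Network data, dyadic data, multiway clustered data and finitely dependent time series all have this form. Unequal means arise whenever the analysis conditions on the units observed, as it does with heterogeneous treatment effects or with a misspecified regression on a fixed design.

With independent observations, unequal means only push the usual variance estimator upward, as Neyman (1923) noticed. On a graph the bias can have either sign; see Leung (2022) for networks and Xu and Yap (2024) for two-way clustering. Several repairs are available. Gao and Ding (2025) truncate the negative eigenvalues of the kernel, Park and Wager (2026) use a jackknife, and Harshaw, Middleton and S\"avje (2021) optimize over quadratic variance bounds in experiments. The closest work is Yap (2026). He proves that no quadratic estimator is consistent in general, characterizes the conservative ones by a dual cone, gives conditions under which eigenvalue truncation is the best of them, and formulates conic programs for the other cases. Klosin and Roth (2026), also for quadratic estimators, find that some conservativeness appears necessary even under constant effects. These results leave open whether the extra length is a defect of quadratic estimators or a cost that every procedure must bear, and how large that cost is on a given graph. The minimax theory of Kandiros, Harshaw and S\"avje (2026) concerns estimation risk, which is a different quantity: in our examples the sample mean can be far more precise than any valid interval can show.

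Our contribution answers both questions, starting from two ideas of Harrison and Jacho-Ch\'avez (2026). They observe that the delete-one-unit jackknife for dyadic data, whose deletion groups overlap, equals to first order the usual estimator plus a positive semidefinite term, so that it errs in one direction only. They also measure every error against the exact variance, so that no rate is needed. Their scores have mean zero observation by observation, and they do not study optimality. We let the deletion groups be weighted and adapted to an arbitrary graph. Theorem \ref{thm:valid} shows that the one-sided property then holds under any pattern of means. Theorem \ref{thm:frontier}, our main result, shows that nothing better exists. Any valid confidence set, however it is centered or computed, whose expected length obeys a bound that grows moderately with heterogeneity is matched by one of these jackknives. The degree of the graph may grow, and the optimal length need not be of order $N^{-1/2}$.

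Our second contribution is to compute the cost. Proposition \ref{prop:finite} gives a finite-sample lower bound, and Theorem \ref{thm:tree} gives the exact constant on Ramanujan networks of large girth and on random regular networks. On Ramanujan networks with dependence between neighbors, the optimal length is of order $d^{1/4}N^{-1/2}$, against $N^{-1/2}$ when the means are known to be equal. The examples show that the factor two lost by the dyadic jackknife cannot be recovered, that summing one-way cluster estimators is invalid with three or more dimensions, and that eigenvalue truncation is inefficient even in time series.

Two steps of the proofs may be useful elsewhere. The first reads the dual solution of the semidefinite program as a prior on the means, one that hides positive dependence in the errors. The second reduces the problem on a tree-like network to polynomial extrapolation from the bulk of the spectrum to its top eigenvalue.

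Section \ref{sec:model} sets out the model and the estimators, Section \ref{sec:main} states the assumptions and results, and Section \ref{sec:conclusion} concludes. The supplement contains the proofs and the examples.

\section{Model and Estimators}\label{sec:model}

Observations $n=1,\dots,N$ are the vertices of a known graph, which may change with $N$, and limits are taken as $N\to\infty$. Write $n\sim m$ if $n=m$ or the two are adjacent. Let $W$ be the matrix with entries $1\{n\sim m\}$, and let $D$ be its largest row sum. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms, and $\langle A,B\rangle:=\tr(A'B)$. The vector of ones is $\one$, and $\Pi:=I-\one\one'/N$. The Lebesgue measure of a set $\cI$ is $|\cI|$. Throughout, $\alpha\in(0,1)$ is fixed and $z:=\Phi^{-1}(1-\alpha/2)$.

We observe $X_n=\mu_n+\varepsilon_n$, where $\mu\in\mathbb{R}^N$ is nonrandom and $\E\varepsilon_n=0$. The target is $\tau:=N^{-1}\sum_n\mu_n$. The covariance matrix of $\varepsilon$ is unknown, but lies in the cone
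\[
\cS:=\{\Sigma\succeq0:\ \Sigma_{nm}=0\text{ unless }n\sim m\}.
\]
Since $\|W\|\le D$, every $\Sigma\in\cS$ satisfies
\begin{equation}\label{eq:cone}
\one'\Sigma\one=\langle W,\Sigma\rangle\le D\tr\Sigma,\qquad \|\Sigma\|\le D\max_n\Sigma_{nn}.
\end{equation}

Let $U:=\Pi X$ be the residuals. Deleting a fraction $w_{gn}$ of each observation $n$ changes the sample mean $\bar X$ by $-w_g'U/(N-\one'w_g)$. We allow any real weight vectors $w_1,w_2,\dots$, whose supports may overlap, and collect them in the kernel $K:=\sum_gw_gw_g'$. The \emph{weighted jackknife} and its interval are
\begin{equation}\label{eq:jack}
\widehat V(K):=\sum_g(w_g'U)^2=U'KU,\qquad \cI(K):=\bar X\pm\frac{z}{N}\,\widehat V(K)^{1/2}.
\end{equation}
We call $K$ \emph{dominating} if $K\succeq0$ and $\langle K,\Sigma\rangle\ge\one'\Sigma\one$ for all $\Sigma\in\cS$. This is the dual-cone condition of Yap (2026). It holds if and only if $K\succeq0$ and there is a matrix $K^-\succeq0$ with
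\begin{equation}\label{eq:slack}
K_{nm}=1+K^-_{nm}\qquad\text{whenever }n\sim m .
\end{equation}
Sufficiency is immediate. For necessity, $\cS$ is the intersection of the semidefinite cone with a subspace containing $I$, so its dual is the sum of the two duals (Rockafellar, 1970, Corollary 16.4.2). The kernel $DI$ is dominating by \eqref{eq:cone}. So is the eigenvalue truncation $W^+$, the positive part of $W$. For dyadic data, taking $w_g$ to be the indicator of the observations that touch unit $g$ gives the delete-one-unit jackknife. In that case \eqref{eq:slack} is the identity of Harrison and Jacho-Ch\'avez (2026), with $K^-$ the indicator that two observations share a dyad.

To compare intervals, fix a benchmark covariance matrix $C$, of which $C=I$ is the leading case. The benchmark enters only the evaluation of length, never that of coverage. We say that a confidence set $\cI$ has \emph{profile} $(v,\lambda)$ if
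\begin{equation}\label{eq:profile}
\E|\cI|\le\frac{2z}{N}\big(Nv+\lambda\|\Pi\mu\|^2\big)^{1/2}\quad\text{when }X\sim N(\mu,C),\text{ for every }\mu\in\mathbb{R}^N .
\end{equation}
Thus $v$ is the variance charged per observation when the means are equal, and $\lambda$ is the \emph{sensitivity} of the length to heterogeneity. For one-way clustering $\lambda$ is the size of the largest cluster, and for $W^+$ it is at most $D$. Finally, for $\lambda\ge D$, define
\begin{equation}\label{eq:theta}
\vartheta_N(\lambda):=\min\big\{N^{-1}\langle K,C\rangle:\ K\text{ dominating},\ \|K\|\le\lambda\big\}.
\end{equation}
By \eqref{eq:slack} this is a semidefinite program in $(K,K^-)$. It adds a norm constraint to the level problem of Yap (2026), and it resembles the theta function of Lov\'asz (1979). The constraint excludes the kernel $\one\one'$, which is dominating but carries no information about the variance.

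\section{Assumptions and Main Results}\label{sec:main}

The first result allows $X_n\in\mathbb{R}^p$ with $p$ fixed. Then $X$ is $N\times p$, $\widehat V(K)=U'KU$ is $p\times p$, and we write $\Omega_N:=\Var(\sum_nX_n)$, with smallest eigenvalue $\uo$. We use the following conditions.

\begin{assumption}[Network dependence]\label{as:dep}
If $S_1,S_2\subset\{1,\dots,N\}$ and $n\not\sim m$ for all $n\in S_1$ and $m\in S_2$, then $\{\varepsilon_n\}_{n\in S_1}$ and $\{\varepsilon_m\}_{m\in S_2}$ are independent.
\end{assumption}

\begin{assumption}[Moments]\label{as:mom}
There is $b<\infty$ with $\E\|\varepsilon_n\|^4\le b$ for all $n$ and $N$.
\end{assumption}

\begin{assumption}[Variance accumulation]\label{as:acc}
The kernel $K=K_N$ is nonrandom and dominating, $\uo>0$, and
$\delta_N:=D^2\|K\|_F^2/\uo^2+ND^2/\uo^{3/2}\to0$.
\end{assumption}

Assumption \ref{as:dep} says that the graph is a dependency graph. It contains dyadic dependence and multiway clustering, and it is the finite-range case of the network dependence in Kojevnikov, Marmer and Song (2021). Assumption \ref{as:mom} concerns the errors only, so the means may be unbounded. Assumption \ref{as:acc} is stated in terms of the exact variance, and no normalization of $\Omega_N$ has to converge. Its first term makes $\widehat V(K)$ concentrate, and its second gives asymptotic normality.

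\begin{theorem}\label{thm:valid}
Let Assumptions \ref{as:dep}--\ref{as:acc} hold, with arbitrary means. Then:
(a) there is $\epsilon_N=o_p(1)$ such that $\widehat V(K)\succeq(1-\epsilon_N)\Omega_N$;
(b) for any nonrandom $p\times q$ matrices $R_N$ of full column rank, under $H_0:R_N'\tau=r$, the Wald statistic
\[
\mathcal{W}_N:=N^2(R_N'\bar X-r)'\{R_N'\widehat V(K)R_N\}^{-1}(R_N'\bar X-r),
\]
set to zero if the inverse does not exist, satisfies $\limsup_N\PP(\mathcal{W}_N>\chi^2_{q,1-\alpha})\le\alpha$.
\end{theorem}

Theorem \ref{thm:valid} is the analogue, for general graphs and unequal means, of Proposition 1 in Harrison and Jacho-Ch\'avez (2026). It supplies a large family of valid procedures. We now return to $p=1$ and ask whether anything outside that family does better.

Let $\mathcal{P}_N(b)$ be the set of laws that satisfy Assumptions \ref{as:dep} and \ref{as:mom} with constant $b$ and have $\Var(\sum_nX_n)\ge N/b$. A sequence of confidence sets $\cI_N$, possibly randomized, is \emph{honest} if
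\[
\liminf_{N\to\infty}\ \inf_{P\in\mathcal{P}_N(b)}P(\tau\in\cI_N)\ge1-\alpha\qquad\text{for every }b.
\]

\begin{assumption}[Benchmark]\label{as:bench}
$C\in\cS$, $\max_nC_{nn}\le1$, and $\one'C\one\ge cN$ for some fixed $c>0$.
\end{assumption}

\begin{assumption}[Sensitivity]\label{as:sens}
$D/\lambda_N\to0$ and $D\lambda_N/\sqrt N\to0$.
\end{assumption}

Assumption \ref{as:bench} permits a singular benchmark, or one whose largest eigenvalue diverges. Sequences satisfying Assumption \ref{as:sens} exist exactly when $D=o(N^{1/4})$. Its first part costs little, because a set with profile $(v,\lambda)$ also has profile $(v,\lambda')$ for every $\lambda'>\lambda$. Its second part plays the role of regularity in classical efficiency theory. It excludes sets that are short at one mean vector and lengthen abruptly next to it.

\begin{theorem}\label{thm:frontier}
Let Assumptions \ref{as:bench} and \ref{as:sens} hold.
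(a) If $K_N$ solves \eqref{eq:theta} at $\lambda_N$, then $\cI(K_N)$ is honest and has profile
$\big(\{1+(\lambda_N/N)^{1/2}\}^2\vartheta_N(\lambda_N),\ \lambda_N\big)$.
(b) If an honest sequence of confidence sets has profile $(v_N,\lambda_N)$, then for every $\eta>0$ and all large $N$,
\[
(1+\eta)\,v_N\ \ge\ \vartheta_N\big((1+\eta)\lambda_N\big).
\]
\end{theorem}

Together the two parts say that the attainable profiles are those on or above the graph of $\vartheta_N$, up to a factor tending to one in each coordinate. Part (b) does not require the set to be an interval, to be centered at $\bar X$, or to use a variance estimator. Its proof uses only $D=o(\lambda_N)$ and $D\lambda_N=o(N)$. Note also that there is no need to commit to one benchmark. Given finitely many, the smallest of the corresponding variance estimates still satisfies Theorem \ref{thm:valid}(a), and its interval attains all the bounds at once.

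For the remaining results we take $C=I$. The true variance per observation is then one, so $\vartheta_N$ is the factor by which the variance must be overstated. We call it the \emph{price of heterogeneity}. A confidence set is \emph{location equivariant} if $\cI(X+t\one)=\cI(X)+t$ for all real $t$.

\begin{proposition}\label{prop:finite}
Let $C=I$ and $\lambda\ge D$. Then:
(a) $1\le\vartheta_N(\lambda)\le N^{-1}\tr W^+\le(1+\sqrt D)/2$;
(b) if $M\in\cS$ satisfies $M\one=h\one$ with $h>0$ and $\Pi M\Pi\preceq\Pi$, then $\vartheta_N(\lambda)\ge(1-\lambda/N)h$;
(c) for such an $M$, every location equivariant set that covers $\tau$ with probability at least $1-\alpha$ under $N(\mu,M)$, for all $\mu$, has $\E|\cI|\ge2z(h/N)^{1/2}$ when the $X_n$ are independent normal variables with a common mean and unit variance.
\end{proposition}

Part (c) holds at every $N$, for every degree, and with no restriction on sensitivity. It also shows where the price comes from. The errors may have covariance $M$, which is large along $\one$, while variation in the means fills the gap between $M$ and $I$ in every other direction. The residuals then look exactly like independent noise.

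The last result evaluates the price on regular networks. Let $A$ be the adjacency matrix of a $d$-regular network, with $d=d_N\ge3$, and put $\rho:=2\sqrt{d-1}$.

\begin{theorem}\label{thm:tree}
Fix $k\ge1$, and let $n\sim m$ if and only if $n$ and $m$ are within distance $k$ in the network. Suppose that all eigenvalues of $A$, apart from one copy of $d$, are at most $(1+o(1))\rho$ in absolute value. Suppose also that either (i) the girth tends to infinity, or (ii) $d$ is fixed and, for each $j$, only $o(N)$ vertices lie on cycles of length at most $j$. If $C=I$ and $N^\gamma\le\lambda_N=o(N)$ for some $\gamma>0$, then
\[
\frac{\vartheta_N(\lambda_N)}{h_{d,k}}\longrightarrow1,\qquad h_{d,k}:=\frac14\Big\{(d-1)^{k/4}+(d-1)^{-k/4}\Big\}^2 .
\]
\end{theorem}

Case (i) allows $d\to\infty$ and includes the non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak (1988) when their girth diverges. Case (ii) includes random $d$-regular graphs with probability tending to one (McKay, 1981; Friedman, 2008). In both cases $D=N^{o(1)}$, so Theorem \ref{thm:frontier} applies with $\lambda_N=N^\gamma$ for any $\gamma<1/2$. The optimal length is therefore asymptotic to $2z(h_{d,k}/N)^{1/2}$, whichever such $\gamma$ is chosen. With ten neighbors and range two, intervals must be $5/3$ times as long as those that are valid under equal means.

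Theorem \ref{thm:tree} has two further implications. First, eigenvalue truncation is not efficient. For $k=1$ and $d\to\infty$ in case (i), the moments of the spectrum of $A/\sqrt d$ converge to those of the semicircle law. Hence $N^{-1}\tr W^+$ is asymptotic to $4\sqrt d/(3\pi)$, which is $16/(3\pi)\approx1.70$ times the price. This does not conflict with Yap (2026), whose result on the level requires the cone to contain the rank-one eigenprojectors of $W$.

Second, heterogeneity changes the rate. The lower bound in the proof uses no girth condition, and Proposition \ref{prop:finite}(a) gives an upper bound of the same order. For $k=1$, the optimal length on non-bipartite Ramanujan graphs is thus of exact order $d^{1/4}N^{-1/2}$ for all $d=o(N^{1/4})$. By the same upper bound, no graph of that degree is worse by more than a constant factor.

\section{Discussion and Concluding Remarks}\label{sec:conclusion}

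In this paper we have studied inference on an average under network dependence and unrestricted means. We have shown that jackknives over weighted, overlapping groups are valid without any assumption on rates, that they attain the efficiency frontier among all honest confidence sets, and that the frontier is the value of a semidefinite program determined by the graph and the benchmark. In practice the program can be solved before any outcome is observed. Its value tells the researcher how much precision is lost by allowing the means to differ, and how much of the conservativeness of a given estimator could be removed.

Three questions remain. The first concerns degrees of order $N^{1/4}$ and above. Proposition \ref{prop:finite} still applies there, but the sample mean need not be asymptotically normal, and we have not shown that the bound is attained over $\mathcal{P}_N(b)$. The second concerns non-Gaussian benchmarks, at which higher moments might shorten the intervals. The third concerns dependence that decays with distance. Since $h_{d,k}\to\infty$ as $k\to\infty$, the proof of Proposition \ref{prop:finite}(c) shows that a location equivariant set that is honest for every finite range has $\sqrt N\,\E|\cI|\to\infty$ at the independent benchmark on the networks of Theorem \ref{thm:tree}. The exact price under a known rate of decay is not determined here. Finally, our lower bounds are for the model in which only the graph is known. A specified experiment supplies more information, and they do not automatically apply to it.

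\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Cs\'oka, E., B. Gerencs\'er, V. Harangi and B. Vir\'ag (2015). Invariant Gaussian processes and independent sets on regular graphs of large girth. \emph{Random Structures \& Algorithms} 47, 284--303.

Davezies, L., X. D'Haultf\oe uille and Y. Guyonvarch (2021). Empirical process results for exchangeable arrays. \emph{Annals of Statistics} 49, 845--862.

Friedman, J. (2008). A proof of Alon's second eigenvalue conjecture and related problems. \emph{Memoirs of the American Mathematical Society} 195.

Gao, M. and P. Ding (2025). Causal inference in network experiments: regression-based analysis and design-based properties. arXiv:2309.07476.

Harrison, B. O. and D. T. Jacho-Ch\'avez (2026). Rate-agnostic Wald inference for dyadic regressions. arXiv:2609.16968.

Harshaw, C., J. Middleton and F. S\"avje (2021). Optimized variance estimation under interference and complex experimental designs. arXiv:2112.01709.

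Hoel, P. G. and A. Levine (1964). Optimal spacing and weighting in polynomial prediction. \emph{Annals of Mathematical Statistics} 35, 1553--1560.

Kandiros, V., C. Harshaw and F. S\"avje (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

Klosin, S. and J. Roth (2026). Simple standard errors for complicated (quasi-)experimental designs. arXiv:2610.12674.

Kojevnikov, D., V. Marmer and K. Song (2021). Limit theorems for network dependent random variables. \emph{Journal of Econometrics} 222, 882--908.

Leung, M. P. (2022). Causal inference under approximate neighborhood interference. \emph{Econometrica} 90, 267--293.

Lov\'asz, L. (1979). On the Shannon capacity of a graph. \emph{IEEE Transactions on Information Theory} 25, 1--7.

Lubotzky, A., R. Phillips and P. Sarnak (1988). Ramanujan graphs. \emph{Combinatorica} 8, 261--277.

Luenberger, D. G. (1969). \emph{Optimization by Vector Space Methods}. Wiley.

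McKay, B. D. (1981). The expected eigenvalue distribution of a large regular graph. \emph{Linear Algebra and its Applications} 40, 203--216.

Newey, W. K. and K. D. West (1987). A simple, positive semi-definite, heteroskedasticity and autocorrelation consistent covariance matrix. \emph{Econometrica} 55, 703--708.

Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in \emph{Statistical Science} 5 (1990), 465--472.

Park, B. and S. Wager (2026). Neyman jackknife: design-based variance estimation for causal inference under interference. arXiv:2604.24017.

Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

Ross, N. (2011). Fundamentals of Stein's method. \emph{Probability Surveys} 8, 210--293.

Xu, R. and L. Yap (2024). Clustering with potential multidimensionality: inference and practice. Working paper.

Yap, L. (2026). Variance estimation with dependence and heterogeneous means. arXiv:2603.11497.

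\endgroup

\clearpage
\appendix
\renewcommand{\thesection}{SM.\Alph{section}}
\begin{center}
{\Large\bf The Price of Heterogeneous Means under Network Dependence}\\[6pt]
{\large Supplemental Materials}
\end{center}

\section{Proofs of the Main Results}

We prove the four results of Section \ref{sec:main} first. The lemmas follow, in order of first use.

\begin{proof}[Proof of Theorem \ref{thm:valid}]
(a) Put $Y:=\Pi\mu+\varepsilon$ and $H:=\E[Y'KY]$. For any $x\in\mathbb{R}^p$ the covariance matrix of $\varepsilon x$ lies in $\cS$. Since $K$ is dominating, $H\succeq\Omega_N$.

Fix a unit vector $u\in\mathbb{R}^p$, and set
\[
e:=\varepsilon H^{-1/2}u,\qquad a:=\Pi\mu H^{-1/2}u,\qquad Q:=(a+e)'K(a+e).
\]
Then $\E Q=1$, $a'Ka\le1$, $\Var(\one'e)\le1$, and $\E e_n^4\le\beta:=b/\uo^2$. Lemma \ref{lem:quad} gives $\Var(e'Ke)\le50b\delta_N$. By \eqref{eq:cone},
\[
\Var(a'Ke)\le\|\Var(e)\|\,\|K\|\,a'Ka\le D\beta^{1/2}\|K\|\le(b\delta_N)^{1/2}.
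\]
Hence $Q\to_p1$.

It remains to account for centering. With $\bar e:=\one'e/N$,
\[
u'H^{-1/2}\widehat V(K)H^{-1/2}u=\|K^{1/2}(a+e-\bar e\one)\|^2,\qquad \E\|K^{1/2}\bar e\one\|^2\le\|K\|/N .
\]
Again by \eqref{eq:cone}, $\uo\le DNb^{1/2}$, so $\|K\|/N\le(b\delta_N)^{1/2}\to0$. The quadratic form therefore tends to one in probability for every fixed $u$. By polarization,
\[
\epsilon_N:=\|H^{-1/2}\widehat V(K)H^{-1/2}-I_p\|\to_p0 .
\]
When $\epsilon_N<1$ we have $\widehat V(K)\succeq(1-\epsilon_N)H\succeq(1-\epsilon_N)\Omega_N$, and otherwise the claim is trivial.

(b) Let $\zeta_N:=(R_N'\Omega_NR_N)^{-1/2}R_N'\sum_n\varepsilon_n$. For a unit vector $x\in\mathbb{R}^q$, $x'\zeta_N$ has the form $u_N'\Omega_N^{-1/2}\sum_n\varepsilon_n$ with $\|u_N\|=1$. Lemma \ref{lem:clt} and the Cram\'er--Wold device give $\zeta_N\to_dN(0,I_q)$. Under $H_0$, part (a) gives $\mathcal{W}_N\le\|\zeta_N\|^2/(1-\epsilon_N)$ on $\{\epsilon_N<1\}$, and the right side converges in law to $\chi^2_q$.
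\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frontier}]
We write $\lambda$ and $v$ for $\lambda_N$ and $v_N$, and take $N$ large enough that $\lambda\ge D$.

(a) Write $K=K_N$, so that $\|K\|_F^2\le N\lambda^2$. Along any sequence of laws in $\mathcal{P}_N(b)$,
\[
\delta_N\le b^2D^2\lambda^2/N+b^{3/2}D^2/\sqrt N\to0 .
\]
Theorem \ref{thm:valid}(a) and Lemma \ref{lem:clt} give asymptotic coverage of at least $1-\alpha$ along every such sequence, which is honesty. If $X\sim N(\mu,C)$, then $\E\widehat V(K)\le\langle K,\Pi C\Pi\rangle+\lambda\|\Pi\mu\|^2$. Moreover,
\begin{align*}
\langle K,\Pi C\Pi\rangle^{1/2}&=\|K^{1/2}\Pi C^{1/2}\|_F\le\langle K,C\rangle^{1/2}+N^{-1}(\one'K\one)^{1/2}(\one'C\one)^{1/2}\\
&\le\langle K,C\rangle^{1/2}\{1+(\lambda/N)^{1/2}\},
\end{align*}
because $\one'C\one\le\langle K,C\rangle$. Jensen's inequality gives the profile.

(b) Fix $\eta>0$, and choose $\kappa\in(0,1)$ so small that
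\begin{equation}\label{eq:kappa}
(1-\kappa)(1+\eta)>(1+\kappa)^2 .
\end{equation}
Suppose that $\vartheta_N((1+\eta)\lambda)>(1+\eta)v$ along a subsequence, to which we restrict attention. Since $C\in\cS$, we also have $\vartheta_N((1+\eta)\lambda)\ge c$. By Lemma \ref{lem:dual} there are $M\in\cS$ and $E\succeq0$ with $M\preceq C+E$ such that $s:=\one'M\one$ satisfies
\begin{equation}\label{eq:violate}
s>(1+\eta)(Nv+\lambda\tr E),\qquad s\ge cN/2 .
\end{equation}

\emph{Step 1: an admissible error law.} Let $M_1$ and $E_1$ be the matrices of Lemma \ref{lem:trunc}, and put $L:=2/\kappa^2$ and $s_1:=\one'M_1\one$. By \eqref{eq:violate}, $D\tr E\le sD/\lambda=o(s)$. The lemma therefore gives
\begin{equation}\label{eq:s1}
s_1\ge\{1-o(1)\}\,s/(1+\kappa),
\end{equation}
so $s_1\ge cN/8$ for large $N$. Uncorrelated blocks of a Gaussian vector are independent, and the diagonal of $M_1$ is at most $L$. Hence $N(\mu,M_1)\in\mathcal{P}_N(b)$ for every $\mu$, with the fixed constant $b:=\max\{3L^2,8/c\}$.

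\emph{Step 2: a prior on the means.} Put $g:=M_1\one$ and $F:=gg'/(\kappa s_1)$. By \eqref{eq:cone}, $\|g\|^2\le\|M_1\|s_1\le DLs_1$. Thus $\lambda\tr F\le\lambda DL/\kappa=o(N)=o(s)$. Draw independently
\[
\mu\sim N(0,\,C+E_1+F-M_1),\qquad \varepsilon\sim N(0,M_1),
\]
which is possible because $M_1\preceq C+E_1$, and let $X=\mu+\varepsilon$. For any $w\in\mathbb{R}^N$,
\begin{align*}
\Var(\one'\varepsilon-w'X)&=(\one-w)'M_1(\one-w)+w'(C+E_1+F-M_1)w\\
&\ge s_1-2w'g+\frac{(w'g)^2}{\kappa s_1}\ \ge\ (1-\kappa)s_1 .
\end{align*}
Since $N\tau=\one'X-\one'\varepsilon$, the law of $\tau$ given $X$ is normal with a nonrandom variance of at least $(1-\kappa)s_1/N^2$. Honesty is uniform in $\mu$, so by Step 1 the coverage averaged over the prior is at least $1-\alpha-o(1)$. Lemma \ref{lem:length} gives
\begin{equation}\label{eq:long}
N\,\E|\cI_N|\ge\{2z-o(1)\}\{(1-\kappa)s_1\}^{1/2}.
\end{equation}

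\emph{Step 3: the same data under the benchmark.} The marginal law of $X$ is $N(0,C+E_1+F)$. This law also results from drawing $\mu^*\sim N(0,E_1+F)$ and then $X\sim N(\mu^*,C)$. The expected length depends only on the law of $X$. Therefore \eqref{eq:profile} and Jensen's inequality give
\[
N\,\E|\cI_N|\le2z\{Nv+\lambda\tr(E_1+F)\}^{1/2}.
\]
By Lemma \ref{lem:trunc}, $\tr E_1\le(1+\kappa)\tr E$. Combining the last display with \eqref{eq:violate}--\eqref{eq:long},
\[
\{1-o(1)\}\frac{1-\kappa}{1+\kappa}\,s\ \le\ Nv+(1+\kappa)\lambda\tr E+o(s)\ \le\ \frac{1+\kappa}{1+\eta}\,s+o(s).
\]
This contradicts \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
(a) Taking $\Sigma=I$ in the definition of a dominating kernel gives $\tr K\ge N$. The kernel $W^+$ satisfies \eqref{eq:slack} with $K^-=W^+-W$, and $\|W^+\|\le D$. The absolute eigenvalues of $W$ sum to at most $\sqrt N\|W\|_F\le N\sqrt D$, and $\tr W=N$. Hence $\tr W^+\le N(1+\sqrt D)/2$.

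(b) We have $M=\Pi M\Pi+h\one\one'/N\preceq I+E$ with $E:=h\one\one'/N$. Lemma \ref{lem:dual} gives $N\vartheta_N(\lambda)\ge Nh-\lambda h$.

(c) Draw $\mu\sim N(0,\Pi-\Pi M\Pi)$ and $\varepsilon\sim N(0,M)$ independently. Then $\tau=0$ almost surely, $\bar X\sim N(0,h/N)$ and $\Pi X\sim N(0,\Pi)$. The last two are independent because $\Pi M\one=0$. By equivariance, $\tau\in\cI(X)$ if and only if $-\bar X\in\cI(\Pi X)$. Lemma \ref{lem:length} gives $\E|\cI(\Pi X)|\ge2z(h/N)^{1/2}$. Under independent normal sampling with a common mean and unit variance, $\Pi X$ has this same law, and $|\cI(X)|=|\cI(\Pi X)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Let $T_k$ be the Chebyshev polynomial, and put $y:=d/\rho\ge3/(2\sqrt2)>1$. Since $y=\cosh\theta$ with $e^\theta=\sqrt{d-1}$,
\begin{equation}\label{eq:cheb}
\{1+T_k(y)\}/2=\cosh^2(k\theta/2)=h_{d,k}.
\end{equation}
In case (i), the Moore bound $N\ge(d-1)^{(\mathrm{girth}-2)/2}$ gives $d=N^{o(1)}$, and in case (ii) $d$ is fixed. So $D\le\lambda_N$ for large $N$.

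\emph{Lower bound.} Let $\rho'=(1+o(1))\rho$ bound the nontrivial eigenvalues of $A$ in absolute value, and put $M:=\{I+T_k(A/\rho')\}/2$. On the orthogonal complement of $\one$, its eigenvalues lie in $[0,1]$. Also $M\one=h\one$, where $h=\{1+T_k(d/\rho')\}/2=(1+o(1))h_{d,k}$. As a polynomial of degree $k$ in $A$, $M$ vanishes at distances greater than $k$. Thus $M\in\cS$, and Proposition \ref{prop:finite}(b) gives $\liminf\vartheta_N(\lambda_N)/h_{d,k}\ge1$.

\emph{Upper bound.} Fix $\eta\in(0,1)$, and let $F_+$ and $F_-$ be the nonnegative polynomials of Lemma \ref{lem:tree}. Their degree is bounded by some $j$ that does not depend on $d$. Put $K:=F_+(A/\rho)$ and $K^-:=F_-(A/\rho)$, both positive semidefinite. Call a vertex $n$ \emph{good} if the ball of radius $j+k$ around it contains no cycle. Entries of powers of $A$ count walks, so the rows of $K$ and $K^-$ at a good vertex agree with those on the infinite tree. By the lemma,
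\begin{equation}\label{eq:good}
K_{nn}\le(1+\eta)h_{d,k},\qquad K_{nm}-K^-_{nm}=1\quad\text{for good }n\text{ and all }m\sim n .
\end{equation}
The spectrum of $A/\rho$ lies in $[-y,y]$, so the lemma also gives $\|K\|,\|K^-\|\le d^{O(1)}=N^{o(1)}$.

In case (i) every vertex is good for large $N$. Then $K$ satisfies \eqref{eq:slack} and $\|K\|\le\lambda_N$, so $\vartheta_N(\lambda_N)\le(1+\eta)h_{d,k}$.

In case (ii) all but $o(N)$ vertices are good, and all entries of $K$ and $K^-$ are bounded. Let $\Delta_{nm}:=(K_{nm}-K^-_{nm}-1)1\{n\sim m\}$, and let $\Lambda$ be diagonal with $\Lambda_{nn}:=\sum_m|\Delta_{nm}|$. Then $\Lambda+\Delta\succeq0$ by diagonal dominance. Hence $K+\Lambda$ satisfies \eqref{eq:slack}, with $K^-+\Lambda+\Delta$ in place of $K^-$. Its norm is bounded, and by \eqref{eq:good} its trace is at most $(1+\eta)h_{d,k}N+o(N)$.

In both cases, letting $\eta\downarrow0$ completes the proof.
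\end{proof}

We now state and prove the lemmas.

\begin{lemma}\label{lem:quad}
Let $e\in\mathbb{R}^N$ have mean zero, satisfy Assumption \ref{as:dep}, and have $\E e_n^4\le\beta$ for all $n$. For every symmetric $K$, $\Var(e'Ke)\le50D^2\beta\|K\|_F^2$.
\end{lemma}

\begin{proof}
Let $\Sigma:=\Var(e)$, and let $\kappa_{ijkl}$ be the joint cumulant of $e_i,e_j,e_k,e_l$. Then
\[
\Var(e'Ke)=2\tr(K\Sigma K\Sigma)+\sum_{i,j,k,l}K_{ij}K_{kl}\kappa_{ijkl}.
\]
By \eqref{eq:cone}, the first term is at most $2\|\Sigma\|^2\|K\|_F^2\le2D^2\beta\|K\|_F^2$.

H\"older's inequality gives $|\kappa_{ijkl}|\le4\beta$, and the cumulant vanishes unless $\{i,j,k,l\}$ induces a connected subgraph. In that case one of $k,l$ is related by $\sim$ to $i$ or $j$, and the other is related to one of the remaining three indices. For given $(i,j)$ this leaves at most $2\cdot2D\cdot3D=12D^2$ pairs $(k,l)$. Using $|K_{ij}K_{kl}|\le(K_{ij}^2+K_{kl}^2)/2$ and symmetry, the sum is at most $48D^2\beta\|K\|_F^2$.
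\end{proof}

\begin{lemma}\label{lem:clt}
Under Assumptions \ref{as:dep}--\ref{as:acc}, $u_N'\Omega_N^{-1/2}\sum_n\varepsilon_n\to_dN(0,1)$ for any nonrandom unit vectors $u_N$.
\end{lemma}

\begin{proof}
We use Theorem 3.6 of Ross (2011). If mean-zero variables $\xi_n$ have a dependency graph with closed neighborhoods of size at most $D$, and $\Var(\sum_n\xi_n)=1$, then the Wasserstein distance between $\sum_n\xi_n$ and $N(0,1)$ is at most an absolute constant times
\[
D^2\sum_n\E|\xi_n|^3+D^{3/2}\Big(\sum_n\E\xi_n^4\Big)^{1/2}.
\]
Take $\xi_n:=u_N'\Omega_N^{-1/2}\varepsilon_n$. The first term is at most $b^{3/4}ND^2/\uo^{3/2}\le b^{3/4}\delta_N$. Since $D\le N$, the second is at most $b^{1/2}N^{1/2}D^{3/2}/\uo\le b^{1/2}\delta_N^{2/3}$.
\end{proof}

\begin{lemma}\label{lem:dual}
For $C\succeq0$ and $\lambda\ge D$,
\[
N\vartheta_N(\lambda)=\sup\{\one'M\one-\lambda\tr E:\ M\in\cS,\ E\succeq0,\ M\preceq C+E\}.
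\]
\end{lemma}

\begin{proof}
If $K$ is feasible in \eqref{eq:theta} and $(M,E)$ is feasible above, then $\one'M\one\le\langle K,M\rangle\le\langle K,C\rangle+\lambda\tr E$. So the supremum is finite and at most $N\vartheta_N(\lambda)$.

The constraint $M\preceq C+E$ holds strictly at $(M,E)=(0,I)$. A concave program with finite value and a strictly feasible conic constraint has a Lagrange multiplier (Luenberger, 1969, Section 8.3, Theorem 1). Thus there is $K\succeq0$ for which the supremum equals
\[
\sup_{M\in\cS,\ E\succeq0}\big\{\langle K,C\rangle+(\one'M\one-\langle K,M\rangle)+\langle K-\lambda I,E\rangle\big\}.
\]
Both variables range over cones. Finiteness therefore forces $K$ to be dominating and $K\preceq\lambda I$, and the value is then $\langle K,C\rangle\ge N\vartheta_N(\lambda)$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $C\succeq0$ have diagonal at most one, and let $M\in\cS$ and $E\succeq0$ satisfy $M\preceq C+E$. For every $\kappa\in(0,1)$ there are $M_1\in\cS$ and $E_1\succeq0$ such that $M_1\preceq C+E_1$, the diagonal of $M_1$ is at most $2/\kappa^2$, $\tr E_1\le(1+\kappa)\tr E$, and
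\[
\{(1+\kappa)\one'M_1\one\}^{1/2}\ge(\one'M\one)^{1/2}-(2D\tr E)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $B:=\{n:M_{nn}>2/\kappa^2\}$, let $P$ be the coordinate projection onto $B$, and let $\bar P:=I-P$. For $n\in B$ we have $E_{nn}\ge M_{nn}-1\ge M_{nn}/2$. Hence $\tr(PMP)\le2\tr E$ and $\#B\le\kappa^2\tr E$. Define
\[
M_1:=\frac{\bar PM\bar P}{1+\kappa}\in\cS,\qquad E_1:=\frac{PCP}{\kappa}+\bar PE\bar P .
\]
The bound on the diagonal is immediate, and $\tr E_1\le\#B/\kappa+\tr E\le(1+\kappa)\tr E$.

Writing $\bar Px=x-Px$ gives $\bar PC\bar P\preceq(1+\kappa)C+(1+1/\kappa)PCP$. Together with $\bar PM\bar P\preceq\bar P(C+E)\bar P$, this yields $M_1\preceq C+E_1$.

The last claim is the triangle inequality for the seminorm $x\mapsto(x'Mx)^{1/2}$, applied to $\one=\bar P\one+P\one$. Indeed $PMP\in\cS$, so $\one'PMP\one\le2D\tr E$ by \eqref{eq:cone}.
\end{proof}

\begin{lemma}\label{lem:length}
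Suppose that the law of $\xi$ given $Y$ is normal with nonrandom variance $\varsigma^2>0$. Let $\cI$ be a measurable set that depends on $Y$ and on independent randomization. If $\PP(\xi\in\cI)\ge1-\alpha'$, then $\E|\cI|\ge2\varsigma\,\Phi^{-1}(1-\alpha'/2)$.
\end{lemma}

\begin{proof}
Among sets of given measure, a normal law gives the most mass to the interval centered at its mean. Since $\Phi$ is concave on $[0,\infty)$,
\[
1-\alpha'\le\E\big[2\Phi(|\cI|/2\varsigma)-1\big]\le2\Phi(\E|\cI|/2\varsigma)-1 ,
\]
which is the claim.
\end{proof}

The final lemma approximates spectral point masses by squares of polynomials, as in the construction of Gaussian waves by Cs\'oka, Gerencs\'er, Harangi and Vir\'ag (2015). It places them at the Chebyshev points, which Hoel and Levine (1964) showed to be optimal for polynomial extrapolation.

\begin{lemma}\label{lem:tree}
Fix $k\ge1$ and $\eta\in(0,1)$, and let $A_\infty$ be the adjacency operator of the infinite $d$-regular tree. For every $d\ge3$ there are polynomials $F_+,F_-\ge0$ on $\mathbb{R}$ such that:
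(a) the entries of $(F_+-F_-)(A_\infty/\rho)$ equal one at all distances $0,1,\dots,k$;
(b) the diagonal of $F_+(A_\infty/\rho)$ is at most $(1+\eta)h_{d,k}$;
(c) their degrees are $O(1)$, and their values on $[-y,y]$ are at most $d^{O(1)}$, where $y=d/\rho$ and the implied constants depend only on $k$ and $\eta$.
\end{lemma}

\begin{proof}
For a polynomial $F$, the diagonal of $F(A_\infty/\rho)$ is $\int F\,d\nu$, where $\nu$ is the Kesten--McKay law on $[-1,1]$ (McKay, 1981). Its density is
\[
\frac{2}{\pi}\sqrt{1-x^2}\;\frac{d(d-1)}{d^2-\rho^2x^2}.
\]
The last factor lies between $2/3$ and $6$ for all $d\ge3$.

The indicator matrix of distance $i$ on the tree equals $P_i(A_\infty/\rho)$ for a polynomial $P_i$ of degree $i$. Applying it to a constant function shows that $P_i(y)$ is the number of vertices at distance $i$ from a given one. The entries of $F(A_\infty/\rho)$ depend only on distance. Computing the diagonal of $(FP_i)(A_\infty/\rho)$ then shows that the entry at distance $i$ is $\int FP_i\,d\nu/P_i(y)$. So (a) holds if $F:=F_+-F_-$ satisfies
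\begin{equation}\label{eq:repro}
\int FP\,d\nu=P(y)\qquad\text{for every polynomial }P\text{ of degree at most }k .
\end{equation}

Let $x_j:=\cos(j\pi/k)$ for $j=0,\dots,k$, and let $\ell_j(x):=\prod_{i\ne j}(x-x_i)/(x_j-x_i)$. Then $\ell_j(y)$ has sign $(-1)^j$, and the ratios $|\ell_i(y)/\ell_j(y)|$ are bounded uniformly over $y\ge3/(2\sqrt2)$. The polynomial $(1+T_k)/2$ equals one at $x_j$ for even $j$ and zero for odd $j$. By interpolation and \eqref{eq:cheb},
\begin{equation}\label{eq:even}
\sum_{j\text{ even}}\ell_j(y)=h_{d,k}.
\end{equation}

For an integer $t$, let $\phi_j$ be the multiple of $\{1-(x-x_j)^2/4\}^{2t}$ with $\int\phi_j\,d\nu=1$. As $t\to\infty$, the probability measure $\phi_j\,d\nu$ concentrates at $x_j$. The bounds on the density of $\nu$ make this uniform in $d$. Hence the matrix $\Gamma$ with entries $\Gamma_{ij}:=\int\ell_i\phi_j\,d\nu$ tends to the identity uniformly in $d$.

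Since the numbers $\ell_j(y)$ are comparable in size, we can fix $t=t(k,\eta)$ so that the system $\sum_j\Gamma_{ij}c_j=\ell_i(y)$, $i=0,\dots,k$, has a solution with $|c_j/\ell_j(y)-1|\le\eta$ for all $j$ and $d$. In particular $c_j$ has sign $(-1)^j$. Define
\[
F_+:=\sum_{j\text{ even}}c_j\phi_j,\qquad F_-:=-\sum_{j\text{ odd}}c_j\phi_j .
\]
Both are nonnegative. Equation \eqref{eq:repro} holds for each $P=\ell_i$, and these form a basis, which proves (a). Part (b) follows from \eqref{eq:even}. For (c), the degrees are at most $4t$, the normalizing constants of the $\phi_j$ are bounded uniformly in $d$, and $|c_j|=O(y^k)$ with $y\le d$.
\end{proof}

\section{Three Illustrative Examples}

For each design we give the graph, then a dominating kernel and a matching lower bound, and then the consequence for existing estimators. The benchmark is $C=I$ unless stated otherwise.

\subsection{Illustration 1: Dyadic and Two-Way Designs}

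Let the observations be the edges of a simple $d$-regular graph on $G$ units, with $d\ge2$, and let $n\sim m$ if they share a unit. Then $N=Gd/2$ and $D=2d-1$. A bipartite graph of units gives two-way clustering.

Let $B$ be the $N\times G$ incidence matrix. The delete-one-unit jackknife has kernel $BB'=W+I$, which is dominating, with trace $2N$ and norm $2d$. Let $\theta$ be the second largest adjacency eigenvalue of the graph of units. The nonzero eigenvalues of $BB'$ are those of $B'B$, which is $dI$ plus that adjacency matrix. Thus $M:=BB'/(d+\theta)$ satisfies the conditions of Proposition \ref{prop:finite}(b), and for $\lambda\ge2d$,
\[
\Big(1-\frac\lambda N\Big)\frac{2d}{d+\theta}\ \le\ \vartheta_N(\lambda)\ \le\ 2 .
\]

If $\theta=o(d)$ and $\lambda=o(N)$, the price tends to two. If also $d=o(N^{1/4})$, the jackknife is honest by Theorem \ref{thm:valid} and efficient by Theorem \ref{thm:frontier}(b). The doubling of the idiosyncratic variance, which is avoidable when the means are equal, cannot be avoided when they may differ. Complete dyadic and two-way arrays have $\theta=-1$ and $\theta=0$, so Proposition \ref{prop:finite}(c) gives a factor of at least two there at every sample size.

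\subsection{Illustration 2: Multiway Arrays}

Let the observations be indexed by $\{1,\dots,G\}^J$, with $J$ fixed and $G\to\infty$, and let $n\sim m$ if they agree in some coordinate. Then $N=G^J$ and $D=G^J-(G-1)^J$.

For $T\subset\{1,\dots,J\}$, let $P_T$ be the analysis-of-variance projection onto the interaction of the coordinates in $T$. It has rank $(G-1)^{\#T}$, and its entry at any pair $n\not\sim m$ is $(-1)^{\#T}/N$. Hence
\[
M:=2^{J-1}P_\emptyset+\sum_{\#T\text{ odd}}P_T
\]
lies in $\cS$ and satisfies the conditions of Proposition \ref{prop:finite}(b) with $h=2^{J-1}$. For $T\ne\emptyset$, the eigenvalue of $W$ on the range of $P_T$ is $-(-1)^{\#T}(G-1)^{J-\#T}$. So $\tr W^+=2^{J-1}(G-1)^J+D$, and $\vartheta_N(\lambda)\to2^{J-1}$ whenever $D\le\lambda=o(N)$.

The sum of the $J$ one-way cluster estimators charges only $J$, which is less than $2^{J-1}$ when $J\ge3$. Under $N(0,M)$ it is distributed as $G^{J-1}\chi^2_{J(G-1)}$, while $\sum_nX_n$ has variance $2^{J-1}N$. For $J=3$ its nominal $95\%$ interval therefore has limiting coverage $2\Phi(1.96\sqrt{3/4})-1\approx91\%$. This law satisfies Assumption \ref{as:dep}. It is not a subarray of a fixed infinite exchangeable array, so there is no conflict with Davezies, D'Haultf\oe uille and Guyonvarch (2021).

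\subsection{Illustration 3: Finitely Dependent Time Series}

Let $n\sim m$ if $|n-m|\le r$, so that $D\le2r+1$, and let $C$ be any benchmark satisfying Assumption \ref{as:bench}.

For an integer bandwidth $\ell>r$, add a small ridge to the kernel of Newey and West (1987):
\[
K_{nm}:=\Big(1-\frac{|n-m|}{\ell}\Big)_++\frac{r(r+1)}{\ell}\,1\{n=m\}.
\]
The matrix $K^-_{nm}:=(K_{nm}-1)1\{n\sim m\}$ is diagonally dominant, with norm at most $2r(r+1)/\ell$. So $K$ is dominating, $\|K\|\le\ell+r(r+1)/\ell$, and
\[
\one'C\one\ \le\ \langle K,C\rangle\ \le\ \one'C\one+2Nr(r+1)/\ell .
\]

If $\lambda/r^2\to\infty$, it follows that $\vartheta_N(\lambda)-\one'C\one/N\to0$. Heterogeneity then costs nothing, at every benchmark simultaneously. By contrast, for $C=I$ and fixed $r$, Szeg\H{o}'s limit theorem gives $N^{-1}\tr W^+\to(1+L_r)/2$, where $L_r$ is the Lebesgue constant of the Dirichlet kernel. Since $L_r$ grows like $(4/\pi^2)\log r$, the inefficiency of eigenvalue truncation is unbounded in the range of dependence.

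\end{document}
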